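\documentclass{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\newcommand{\m}{\mathfrak m}
\renewcommand{\O}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\wtOm}{\widetilde\Omega}
\newcommand{\BdR}{\mathrm B_{\mathrm{dR}}^+}
\newcommand{\bBdR}{\mathbb B_{\mathrm{dR}}^+}
\newcommand{\et}{{\mathrm{\acute et}}}
\newcommand{\proet}{{\mathrm{pro\acute et}}}
\newcommand{\isomarrow}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
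\DeclareMathOperator{\GL}{GL}
\newcommand{\uEnd}{\underline{\mathrm{End}}}
\newcommand{\uAut}{\underline{\mathrm{Aut}}}

\begin{document}
\title[The $p$-adic Simpson correspondence via nearly constant functions]{The $p$-adic Simpson correspondence\\ via nearly constant functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Heuer's equivalence between pro-\'etale vector bundles and Higgs bundles on a smooth proper rigid space. An exponential for the base field can be applied to any function that is locally the sum of a constant and a small function. We show that over a proper spectral variety, the Higgs--Tate torsor has exactly one reduction to the sheaf of such functions. Twisting by this reduction gives the correspondence. The proof uses neither Picard varieties, nor the Simpson gerbe, nor the geometric Sen operator.
\end{abstract}
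\maketitle

\section{Introduction}

\subsection{Main result}
Fix a complete algebraically closed field $K$ over $\Q_p$, with valuation ring $\O_K$ and maximal ideal $\m$. This article gives a new proof of the following theorem of Heuer \cite[Thms.~1.1 and 5.1]{Heu25}.

\begin{Theorem}[Theorem~\ref{t:main}]\label{t:intro}
Let $X$ be a smooth proper rigid space over $K$, let $\mathbb X$ be a flat lift of $X$ to $\BdR/\xi^2$, and let $\Exp$ be an exponential for $K$. These data determine an exact tensor equivalence
\[
\mathrm S_{\mathbb X,\Exp}\colon\{\text{pro-\'etale vector bundles on }X\}\isomarrow\{\text{Higgs bundles on }X\}.
\]
It is natural in $(X,\mathbb X)$, and more generally in $(X,\mathbb X,K,\Exp)$.
\end{Theorem}

The objects on the left are the finite locally free modules over the completed structure sheaf $\hO$ of $X_\proet$. For the right hand side, put $\wtOm:=\Omega^1_X(-1)$ and $T:=\wtOm^\vee$. We view a Higgs bundle as a vector bundle $E$ with a linear map $\theta\colon T\to\uEnd(E)$ whose values commute. An \emph{exponential} is a homomorphism $\Exp\colon K\to1+\m$ that splits the logarithm and agrees with the series $\exp$ on $p^2\m$. This includes all exponentials in the sense of \cite[Def.~3.19]{Heu25}. Exponentials exist because $\log$ is surjective with divisible kernel, and lifts exist by \cite[Prop.~7.4.4]{Guo}.

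\subsection{Comparison to previous proofs}
Faltings \cite{Fal} constructed the correspondence for small objects, and for all objects on curves. The torsor that governs the small case was introduced by Abbes--Gros \cite[II.10]{AGT}; see \cite{AGT26} for a general study of the twisting of Higgs modules. Heuer treated line bundles in \cite{Heu22}. There, Scholze's Primitive Comparison Theorem turns a class in $H^1(X_\proet,\hO)$ into a $K$-valued character of the fundamental group, which can be composed with $\Exp$.

In higher rank, the eigenvalues of $\theta$ live on a finite cover $Z=\Spa_{\O_X}B$ of $X$, the spectral variety. It may be singular, non-reduced and non-flat. We know of two approaches to this case.

Heuer \cite{Heu25} twists $E$ by an invertible module over the pullback $\B$ of $B$ to $X_\proet$. To construct it, he proves a multiplicative Hodge--Tate sequence for a Picard functor, represents a subfunctor by a rigid group, exponentiates in this group, and removes automorphisms by rigidifications. For the inverse functor he uses the canonical Higgs field, or geometric Sen operator, of Rodr\'iguez Camargo \cite{RC}.

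Bhatt--Zhang construct a gerbe on the cotangent bundle and identify pro-\'etale vector bundles with Higgs bundles twisted by it; see \cite{Bha25} and \cite[\S4]{Bha26}. Theorem~\ref{t:intro} then follows by trivialising this \emph{Simpson gerbe} compatibly on all spectral varieties. The simplest argument we know for this last step is due to Petrov \cite[proof of Thm.~4.3.2]{Bha26}, and it is the closest predecessor of this article. It applies the Primitive Comparison Theorem to $Z$. Our global input is the same, and we claim no novelty for that idea.

What is new here is the way this input is used. We deduce from it that a certain torsor has a \emph{unique subsheaf} of a certain kind, and this subsheaf yields the functor directly. No gerbe or twisted equivalence has to be constructed first, and the compatibility with tensor products and pullbacks follows from the uniqueness. We also need no invertible $\B$-modules, no computation of the higher direct images of $\hO$, $\B$ or $\B^\times$, and no canonical Higgs field. Beyond basic rigid geometry, the proof rests on five standard facts, stated as (F1)--(F5) below. The part of the local correspondence that we need is proved in \S\ref{s:local}, by the classical method of Tate and Sen \cite{Sen}.

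We do not discuss the cohomological comparison of \cite{Heu25}, which is a separate theorem, and we do not compare our functor with the earlier ones.

\subsection{Strategy}
The lift $\mathbb X$ defines a torsor $L$ on $X_\proet$ under the pullback of $T$. Given local sections $s_i$ of $L$, one would like to reglue $E$ along the matrices $\exp\theta(s_i-s_j)$, as in the small case. These series diverge in general.

Call a section of $\B$ \emph{nearly constant} if, locally on $Z$, it is a constant $c\in K$ plus a function $b$ with values in $p^2\m$. Such a section has the exponential $\Exp(c)\exp(b)$. Let $\B^c\subseteq\B$ be the sheaf of nearly constant sections. Properness enters the proof only through the following statement.

\begin{Theorem}[Theorem~\ref{t:reduction}]
If $X$ is smooth and proper, then every $\B$-torsor on $X_\proet$ contains exactly one $\B^c$-torsor.
\end{Theorem}

Thus there are local sections $h_i$ of $\B$, unique up to nearly constant ones, for which the cocycle $\theta(s_i-s_j)+h_i-h_j$ is nearly constant. The pro-\'etale vector bundle attached to $(E,\theta)$ is obtained by regluing $E$ along
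\[
\Exp\big(\theta(s_i-s_j)+h_i-h_j\big).
\]
The geometry of $Z\to X$ causes no difficulty, because $\B/\B^c$ is the direct image of an \'etale sheaf on $Z$. The functor is \'etale-locally isomorphic to Faltings' local correspondence, hence fully faithful. For essential surjectivity, it then suffices to glue characteristic polynomials.

\section{Nearly constant functions on the spectral cover}

\subsection{Setup}
Rigid spaces are adic spaces locally of finite type over $\Spa(K,\O_K)$. Until \S\ref{s:main}, the space $X$ is smooth but not necessarily proper. We regard coherent modules as sheaves on $X_\et$, and use \'etale descent of vector bundles \cite[Prop.~8.2.3]{FvdP}. Let $\nu\colon X_\proet\to X_\et$ be the projection. We write $\nu^{-1}$ for the pullback of sheaves and $\nu^*$ for the pullback to $\hO$-modules. We use the following results of Scholze.

\begin{itemize}
\item[(F1)] The site $X_\proet$ has a basis of affinoid perfectoid objects $W=\varprojlim W_i$, where the $W_i\in X_\et$ are affinoid and the transition maps are finite \'etale and surjective. The ring $\hO(W)$ is the completion of $\varinjlim\O(W_i)$ for the supremum norm, and $\hO^+(W)$ is its unit ball \cite[Def.~4.3, Prop.~4.8, Lemma~4.10]{Sch}.
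\item[(F2)] For an abelian sheaf $F$ on $X_\et$, we have $\nu^{-1}F(W)=\varinjlim F(W_i)$ for such $W$, and $R\nu_*\nu^{-1}F=F$ \cite[Lemma~3.16, Cor.~3.17]{Sch}.
\item[(F3)] (Primitive Comparison Theorem \cite[Thm.~3.17]{Survey}.) For any proper rigid space $Z$ over $K$ and any $n$, the kernel and cokernel of
\[
H^n(Z_\et,\O_K/p)=H^n(Z_\et,\mathbb F_p)\otimes\O_K/p\longrightarrow H^n(Z_\et,\O_Z^+/p)
\]
are killed by $\m$. (Neither side changes if $Z$ is replaced by $Z_{\mathrm{red}}$.)
\end{itemize}

For $W\in X_\proet$, let $W(K)$ be the set of points of $|W|$ lying over $X(K)$. Covers are surjective on these points. If $F$ is coherent and $w\in W(K)$ lies over $x$, then a section of $\nu^*F$ over $W$ has a value at $w$, which lies in the fibre $F_{|x}$. For $W$ as in (F1), the set $W(K)=\varprojlim W_i(K)$ surjects onto each $W_i(K)$, so the norm of $\hO(W)$ is the supremum over $W(K)$. In particular, for a vector bundle $E$, sections of $\nu^*E$ are determined by their values.

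\subsection{An acyclic sheaf}
For any rigid space $Z$, consider the \'etale subsheaves of $\O_Z$
\[
\O_Z^s:=p^2\m\,\O_Z^+,\qquad \O_Z^c:=K+\O_Z^s,
\]
where $K$ denotes the constant sheaf. By the maximum principle, a function is a section of $\O_Z^s$ if and only if its values at all $K$-points lie in $p^2\m$.

\begin{Proposition}\label{p:acyclic}
If $Z$ is proper, then $H^n(Z_\et,\O_Z/\O_Z^c)=0$ for all $n\geq0$.
\end{Proposition}
\begin{proof}
Put $F:=\O_Z^+/\O_K$. Since $K\cap\O_Z^+=\O_K$, this is a subsheaf of $F[\frac1p]=\O_Z/K$. In particular it is $p$-torsionfree, so the sequence
\[
0\to\O_K/p\to\O_Z^+/p\to F/p\to0
\]
is exact. By (F3) and $\m^2=\m$, the cohomology of $F/p$ is killed by $\m$. By induction, so is that of $F/p^k$. As $Z$ is quasi-compact and quasi-separated, cohomology commutes with filtered colimits. Hence $\m$ also kills the cohomology of $G:=F[\frac1p]/F$. Now
\[
\O_Z/\O_Z^c=\varinjlim_{0\neq a\in p^2\m}F[\tfrac1p]/aF,
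\]
and multiplication by $a$ identifies $G$ with the term of index $a$. For each $a$ there is $a'\in p^2\m$ with $|a'|>|a|$. The transition map from $a$ to $a'$ is multiplication by $a/a'\in\m$ on $G$, so it is zero on cohomology.
\end{proof}

\subsection{Reduction of structure group}
Let $B$ be a commutative coherent $\O_X$-algebra, let $f\colon Z=\Spa_{\O_X}B\to X$ be the associated finite morphism, and put $\B:=\nu^*B$. Define subsheaves $B^s:=f_*\O_Z^s$ and $B^c:=f_*\O_Z^c$ of $B$. The functor $f_*$ is exact on \'etale sheaves \cite[Prop.~2.6.3]{Hub}, so
\begin{equation}\label{eq:push}
B^c=f_*K+B^s,\qquad H^n(X_\et,B/B^c)=H^n(Z_\et,\O_Z/\O_Z^c).
\end{equation}

Let $b\in\B(W)$. If $w\in W(K)$ and $z\in Z(K)$ lie over the same point $x$, we write $b(w,z)\in K$ for the image of $b(w)\in B_{|x}$ under $z$.

\begin{Definition}
The section $b$ is \emph{small} if $b(w,z)\in p^2\m$ for all such $(w,z)$. Small sections form an $\hO^+$-submodule $\B^s\subseteq\B$. The sheaf $\B^c$ of \emph{nearly constant} sections is the sum of $\B^s$ and the image of $\nu^{-1}f_*K$.
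\end{Definition}

So a nearly constant section is locally of the form
\begin{equation}\label{eq:nc}
\textstyle\sum_jc_je_j+b,
\end{equation}
where $c_j\in K$, the $e_j$ are orthogonal idempotent local sections of $B$ with sum $1$, and $b$ is small.

\begin{Lemma}\label{l:approx}
The $\hO^+$-module $\B^s$ is generated by $\nu^{-1}B^s$, and $\B/\B^c=\nu^{-1}(B/B^c)$.
\end{Lemma}
\begin{proof}
Locally on some $W=\varprojlim W_i$ as in (F1), a section $b$ of $\B$ is a finite sum $\sum g_jb_j$ with $g_j\in\hO(W)$ and $b_j\in B(W_i)$. After rescaling by powers of $p$, we may assume that $b_j\in B^s(W_i)$. For large $i$, each $g_j$ lies in $\O(W_i)+\hO^+(W)$. Thus
\[
\textstyle b=b_0+\sum g_j'b_j,\qquad b_0\in B(W_i),\quad g_j'\in\hO^+(W).
\]
The second summand is small. Since $W(K)\to W_i(K)$ is onto, a section of $B(W_i)$ becomes small on $W$ if and only if it lies in $B^s(W_i)$. This proves the first claim. By (F2), it also shows that $\nu^{-1}B\to\B/\B^s$ is surjective with kernel $\nu^{-1}B^s$. Now divide by the image of $\nu^{-1}f_*K$ and use \eqref{eq:push}.
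\end{proof}

\begin{Definition}
A \emph{reduction} of a $\B$-torsor $M$ on $X_\proet$ is a subsheaf $P\subseteq M$ that is a torsor under $\B^c$.
\end{Definition}

\begin{Theorem}\label{t:reduction}
Let $M$ be a $\B$-torsor on $X_\proet$.
\begin{enumerate}
\item \'Etale-locally on $X$, the torsor $M$ has a reduction. Any two reductions are \'etale-locally isomorphic as $\B^c$-torsors.
\item If $X$ is proper, then $M$ has a unique reduction $M^c$. It contains every locally non-empty subsheaf $N\subseteq M$ whose local sections differ by nearly constant sections.
\end{enumerate}
\end{Theorem}
\begin{proof}
Reductions are the same as global sections of $M/\B^c$. By Lemma~\ref{l:approx}, this is a torsor under $\nu^{-1}(B/B^c)$. By (F2), it has sections \'etale-locally on $X$, and two global sections differ by a section of $B/B^c$. \'Etale-locally, this difference lifts to a section $h$ of $B$, and translation by $h$ carries one reduction to the other. This proves (1).

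If $X$ is proper, so is $Z$. Then $H^1(X_\et,B/B^c)$ and $H^0(X_\et,B/B^c)$ vanish by \eqref{eq:push} and Proposition~\ref{p:acyclic}. By (F2), the torsor $M/\B^c$ therefore has exactly one global section. Finally, $N+\B^c$ is a reduction, so it equals $M^c$.
\end{proof}

\section{Twisting via the exponential}
From now on we fix an exponential $\Exp$ and a lift $\mathbb X$ of $X$.

\subsection{The exponential of a nearly constant section}
Let $B$ be as above, and let $E$ be a vector bundle on $X$ with a $B$-module structure.

\begin{Lemma}\label{l:exp}
There is a homomorphism $\Exp\colon\B^c\to\uAut(\nu^*E)$ that sends the section \eqref{eq:nc} to
\begin{equation}\label{eq:exp}
\textstyle\big(\sum_j\Exp(c_j)e_j\big)\cdot\sum_{n\geq0}b^n/n!.
\end{equation}
\end{Lemma}
\begin{proof}
We work over an affinoid perfectoid $W$ on which $E$ is free of rank $r$. Let $A\in M_r(\hO(W))$ be the matrix of $p^{-2}b$. Its eigenvalues at $w\in W(K)$ are among the $p^{-2}b(w,z)$, so its characteristic polynomial has coefficients in $\hO^+(W)$. By Cayley--Hamilton, the powers of $A$ are bounded. As $p^{2n}/n!\to0$, the series in \eqref{eq:exp} converges.

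For $x\in X(K)$, the algebra $B_{|x}$ is a product of local Artinian algebras with residue field $K$. Define a homomorphism $\epsilon_x\colon B_{|x}\to B_{|x}^\times$ on each factor by $c+y\mapsto\Exp(c)\exp(y)$, for $c\in K$ and $y$ nilpotent. Write $a$ for the section \eqref{eq:nc}. Since $\Exp=\exp$ on $p^2\m$, the value of \eqref{eq:exp} at a point $w$ over $x$ is multiplication by $\epsilon_x(a(w))$. Endomorphisms of $\nu^*E$ are determined by their values. Hence \eqref{eq:exp} depends only on $a$, the local definitions glue, and sums go to products.
\end{proof}

By \eqref{eq:exp}, these automorphisms commute with $B$-linear maps of vector bundles. Moreover, a morphism of coherent algebras $B\to B'$ sends $\B^c$ into $\B'^c$, compatibly with $\Exp$.

\begin{Definition}
For a $\B^c$-torsor $P$, the \emph{twist} of $E$ by $P$ is $E_P:=P\times^{\B^c}\nu^*E$. Its sections are locally symbols $[\varphi,e]$, with $\varphi\in P$ and $e\in\nu^*E$, subject to
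\[
[\varphi+b,e]=[\varphi,\Exp(b)e]\qquad\text{for }b\in\B^c.
\]
\end{Definition}

Each local section $\varphi$ of $P$ gives a local isomorphism $\nu^*E\to E_P$, $e\mapsto[\varphi,e]$, which is functorial in the $B$-module $E$. In particular, $E_P$ is a pro-\'etale vector bundle.

\subsection{The Higgs--Tate torsor}
We recall the torsor of Abbes--Gros \cite[II.10]{AGT}, in its pro-\'etale form \cite[Def.~2.12]{Heu25}. The period sheaf $\bBdR/\xi^2$ of \cite[\S6]{Sch} is a square-zero extension of $\hO$ by $\hO(1)$, where $\varepsilon\in\Z_p(1)$ corresponds to $[\varepsilon]-1$. Every $U\in X_\et$ lifts uniquely to a space $\mathbb U$ \'etale over $\mathbb X$. For affinoid $U$ and an affinoid perfectoid $W$ over $U$, put
\[
L(W):=\left\{\begin{array}{c}\text{continuous $\BdR/\xi^2$-algebra maps }\O(\mathbb U)\to(\bBdR/\xi^2)(W)\\ \text{that lift }\O(U)\to\hO(W)\end{array}\right\}.
\]
By the infinitesimal lifting properties of \'etale and smooth maps, this set is independent of $U$ and non-empty. The continuous derivations $\O(U)\to\hO(W)(1)$ act simply transitively on it. So $L$ is a $\nu^*T$-torsor on $X_\proet$.

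\begin{Definition}
A \emph{spectral algebra} is a commutative coherent $\O_X$-algebra $B$ with a linear map $\tau\colon T\to B$. It is \emph{generated} if $\Sym T\to B$ is surjective. An \emph{action} of $B$ on a Higgs bundle $(E,\theta)$ is a $B$-module structure on $E$ for which each $\tau(v)$ acts as $\theta(v)$. We put
\[
L_B:=L\times^{\nu^*T}\B.
\]
The local sections of this $\B$-torsor are written $s+b$, where $(s+v)+b=s+(\tau(v)+b)$.
\end{Definition}

The image of $\Sym T$ in a coherent algebra is coherent, because affinoid algebras are Noetherian. So for Higgs bundles $E_1,\dots,E_n$, the image of $\Sym T$ in $\prod\uEnd(E_i)$ is a generated spectral algebra that acts on all of them. For generated $B$, the $B$-linear maps are exactly the morphisms of Higgs bundles.

A morphism $B\to B'$ of spectral algebras induces a map $u\colon L_B\to L_{B'}$. If $P$ is a reduction of $L_B$, then $P':=u(P)+\B'^c$ is a reduction of $L_{B'}$. If $B'$ acts on $E$, we obtain an isomorphism
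\begin{equation}\label{eq:change}
E_P\isomarrow E_{P'},\qquad[\varphi,e]\mapsto[u(\varphi),e].
\end{equation}

\begin{Lemma}\label{l:indep}
Let $B_1$ and $B_2$ be spectral algebras acting on a Higgs bundle $E$, and let $P_i$ be a reduction of $L_{B_i}$. Then $E_{P_1}$ and $E_{P_2}$ are isomorphic \'etale-locally on $X$.
\end{Lemma}
\begin{proof}
Let $B$ be the image of $\Sym T$ in $B_1\times B_2$. \'Etale-locally, $L_B$ has a reduction $P$. By \eqref{eq:change} and Theorem~\ref{t:reduction}(1), each $E_{P_i}$ is \'etale-locally isomorphic to $E_P$.
\end{proof}

\section{Local considerations}\label{s:local}
The two propositions of this section are a form of Faltings' local correspondence \cite[\S3]{Fal}; see also \cite[Thm.~6.5]{HeuM}. We include proofs in order to keep the argument self-contained.

\subsection{Toric charts}
A \emph{toric chart} of an affinoid $U=\Spa(R)$ in $X_\et$ is a map $t=(t_1,\dots,t_d)\colon U\to\mathbb T^d$ to the affinoid torus that is a composite of rational embeddings and finite \'etale maps. Every object of $X_\et$ is covered by affinoids with toric charts \cite[Lemma~5.2]{Sch}. Any \'etale cover of $U$ can be refined to one on whose members $t$ is again a toric chart \cite[Lemma~2.2.8]{Hub}.

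Let $U_n=\Spa(R_n)$ be obtained from $U$ by adjoining $p^n$-th roots of the $t_k$. Put $U_\infty:=\varprojlim U_n$, $R_\infty:=\hO(U_\infty)$ and $\Delta:=\Z_p(1)^d$. We need two more facts.

\begin{itemize}
\item[(F4)] The cover $U_\infty\to U$ is an affinoid perfectoid $\Delta$-torsor, $\hO(U_\infty\times\Delta)$ is the ring of continuous maps $\Delta\to R_\infty$, and as Banach $R$-modules
\[
R_\infty=\widehat{\bigoplus}_{\alpha}\,Rt^\alpha,\qquad\alpha\in(\Z[\tfrac1p]\cap[0,1))^d
\]
\cite[Example~4.4, Lemma~4.5, proof of Lemma~5.6]{Sch}.
\item[(F5)] A pro-\'etale vector bundle on an affinoid perfectoid object is free on the members of a finite rational cover (Kedlaya--Liu \cite[Thm.~3.5.8]{KL}; see also \cite[Lemma~17.1.8]{SW}).
\end{itemize}

By (F4) and descent, pro-\'etale vector bundles on $U$ that are free on $U_\infty$ are equivalent to finite free $R_\infty$-modules with a continuous semilinear $\Delta$-action. A generator of $\Z_p(1)$ gives a basis $\delta_1,\dots,\delta_d$ of $\Delta$. The element $\delta_k$ multiplies $t^\alpha$ by a $p$-power root of unity $\zeta^{\alpha_k}$, whose order is the denominator of $\alpha_k$. Recall that $|\eta-1|\geq|p|$ for every $p$-power root of unity $\eta\neq1$.

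Define
\[
\textstyle\rho\colon\Delta\to T(U),\qquad(\gamma_1,\dots,\gamma_d)\mapsto\sum_k\gamma_k\otimes t_k\frac{\partial}{\partial t_k}.
\]
This map identifies $\Delta\otimes_{\Z_p}R$ with $T(U)$. Choose lifts $\tilde t_k\in\O(\mathbb U)$ of the $t_k$, and put $t_k^\flat:=(t_k,t_k^{1/p},\dots)$. Since the $dt_k$ form a basis of $\Omega^1_U$, there is a unique $s\in L(U_\infty)$ with $s(\tilde t_k)=[t_k^\flat]$ for all $k$. From $\gamma[t_k^\flat]-[t_k^\flat]=([\gamma_k]-1)[t_k^\flat]$ we get
\[
\gamma(s)=s+\rho(\gamma)\qquad\text{for }\gamma\in\Delta.
\]

For a spectral algebra $B$, call the chart \emph{$B$-small} if $\tau(\rho(\Delta))\subseteq B^s(U)$. Passing from $(U,t)$ to $(U_n,t^{1/p^n})$ keeps $U_\infty$ and restricts $\rho$ to $p^n\Delta$. So every chart becomes $B$-small for large $n$. For a $B$-small chart, the two pullbacks of $s$ to $L_B(U_\infty\times\Delta)$ differ by a small section. Hence $s+\B^c$ descends to a reduction $P_s$ of $L_B$ over $U$. If $B$ acts on $(E,\theta)$, then $e\mapsto[s,e]$ gives an identification
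\begin{equation}\label{eq:local}
E_{P_s}(U_\infty)=R_\infty\otimes_RE(U),\qquad\gamma(a\otimes e)=\gamma(a)\otimes\exp\big(\theta(\rho(\gamma))\big)e.
\end{equation}

\subsection{The local correspondence}

\begin{Proposition}\label{p:ff}
Let $B$ be a generated spectral algebra acting on Higgs bundles $(E,\theta)$ and $(E',\theta')$, and let $P$ be a reduction of $L_B$. Then twisting gives a bijection
\[
\Hom\big((E,\theta),(E',\theta')\big)\isomarrow\Hom(E_P,E'_P).
\]
\end{Proposition}
\begin{proof}
Both sides are global sections of sheaves on $X_\et$. By Theorem~\ref{t:reduction}(1), every object of $X_\et$ is covered by affinoids $U$ with a $B$-small chart on which $E$ and $E'$ are free and $P\cong P_s$. So we may assume that $X=U$ and $P=P_s$.

Put $H:=\Hom_R(E(U),E'(U))$, and let $D_k$ be the endomorphism
\[
h\mapsto\theta'(\rho(\delta_k))\circ h-h\circ\theta(\rho(\delta_k))
\]
of $H$. Its eigenvalues at all $K$-points lie in $p^2\m$. By \eqref{eq:local}, the right hand side is the module of $\Delta$-invariants in $\widehat\bigoplus_\alpha Ht^\alpha$, where $\delta_k$ acts on $Ht^\alpha$ by $\zeta^{\alpha_k}\exp(D_k)$.

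If $\alpha_k\neq0$, then $\zeta^{\alpha_k}\exp(D_k)-1$ is invertible at every $K$-point, hence invertible. So only $\alpha=0$ contributes. Likewise, $\sum_{n\geq0}D_k^n/(n+1)!$ is invertible, so $\exp(D_k)-1$ and $D_k$ have the same kernel. The invariants are therefore $\bigcap_k\ker D_k$, which is the left hand side.
\end{proof}

\begin{Proposition}\label{p:locsurj}
Every pro-\'etale vector bundle $V$ is \'etale-locally on $X$ isomorphic to $E_P$, for a Higgs bundle $E$, a spectral algebra $B$ acting on $E$, and a reduction $P$ of $L_B$.
\end{Proposition}
\begin{proof}
We work on an affinoid $U$ with a toric chart. A finite rational cover of $U_\infty$ comes from some $U_n$. So by (F5), we may assume after \'etale localisation that $V$ is free on $U_\infty$. A basis gives a continuous cocycle $c\colon\Delta\to\GL_r(R_\infty)$, and a change of basis by $g$ replaces $c(\gamma)$ by $g^{-1}c(\gamma)\gamma(g)$.

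We give $R_\infty$ the norm $\|\sum r_\alpha t^\alpha\|:=\max|r_\alpha|_{\sup}$, which is submultiplicative and $\Delta$-invariant, and we give matrices the maximum norm. Choose $n$ such that $\|c(\gamma)-1\|\leq|p|^{d+3}$ for all $\gamma\in p^n\Delta$. Let $S_k\subseteq R_\infty$ be the subring fixed by $p^n\delta_1,\dots,p^n\delta_k$, so that $S_0=R_\infty$ and $S_d=R_n$. We show by induction on $k\leq d$ that, in a suitable basis,
\begin{equation}\label{eq:induction}
c(\gamma)\in\GL_r(S_k)\quad\text{and}\quad\|c(\gamma)-1\|\leq|p|^{d+3-k}\qquad\text{for all }\gamma\in p^n\Delta.
\end{equation}

Assume this for $k-1$, and put $\sigma:=p^n\delta_k$ and $m:=d+4-k\geq4$. Sorting the $t^\alpha$ according to whether $p^n\alpha_k\in\Z$ gives an orthogonal, $\Delta$-stable decomposition of $S_k$-modules $S_{k-1}=S_k\oplus N$. On $N$, the operator $\sigma-1$ is bijective and
\begin{equation}\label{eq:tate}
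\|\sigma(y)-y\|\geq|p|\,\|y\|.
\end{equation}
Write $c(\sigma)=1+u+y$ with $u\in M_r(S_k)$ and $y\in M_r(N)$, both of norm at most $|p|^m$. Take $b\in M_r(N)$ with $\sigma(b)=b-y$. Then $\|b\|\leq|p|^{-1}\|y\|$, and
\[
(1+b)^{-1}c(\sigma)\,\sigma(1+b)=1+(1+b)^{-1}\big(u+(u+y)(b-y)\big).
\]
This differs from $1+u$ by a matrix of norm at most $|p|^m\|b\|\leq|p|\,\|y\|$. So we can iterate, and the $N$-components tend to zero. The product of the matrices $1+b$ converges to some $g\in\GL_r(S_{k-1})$ with $\|g-1\|\leq|p|^{m-1}$. After changing basis by $g$, we have $c(\sigma)\in\GL_r(S_k)$, and the estimate in \eqref{eq:induction} holds.

Now let $\gamma\in p^n\Delta$, and let $y$ be the $N$-component of $c(\gamma)$. The cocycle relation gives $c(\sigma)\sigma(c(\gamma))=c(\gamma)\gamma(c(\sigma))$, whose $N$-component is $c(\sigma)\sigma(y)=y\,\gamma(c(\sigma))$. Hence $\|\sigma(y)-y\|\leq|p|^3\|y\|$, and \eqref{eq:tate} forces $y=0$. This proves \eqref{eq:induction}.

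For $k=d$, we obtain a continuous homomorphism $c\colon p^n\Delta\to\GL_r(R_n)$ with $\|c-1\|\leq|p|^3$. Then $\log c$ is $\Z_p$-linear, and its values commute and have norm at most $|p|^3$. So $\theta(\rho(\gamma)):=\log c(\gamma)$ defines a Higgs field on $E:=\O_{U_n}^r$. Let $B$ be the image of $\Sym T$ in $\uEnd(E)$. By Cayley--Hamilton, the values of $\tau(\rho(\gamma))$ on $\Spa B$ are eigenvalues of $\log c(\gamma)$ at $K$-points of $U_n$. Thus the chart of $U_n$ is $B$-small, and \eqref{eq:local} shows that $V|_{U_n}\cong E_{P_s}$.
\end{proof}

\section{The \texorpdfstring{$p$}{p}-adic Simpson correspondence}\label{s:main}

\subsection{The functor}
Let $X$ now be smooth and proper. If a spectral algebra $B$ acts on a Higgs bundle $E$, we twist by the unique reduction of $L_B$ and put
\[
\Phi_B(E):=E_{L_B^c}.
\]
Let $B\to B'$ be a morphism of spectral algebras, compatible with actions on $E$. By Theorem~\ref{t:reduction}(2), it sends $L_B^c$ into $L_{B'}^c$. So \eqref{eq:change} gives isomorphisms $\Phi_B(E)\to\Phi_{B'}(E)$, compatible with composition.

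The generated spectral algebras acting on $E$ form a non-empty cofiltered ordered set, since two of them are dominated by the image of $\Sym T$ in their product. We define
\[
\Phi(E):=\varprojlim_{B\text{ generated}}\Phi_B(E),
\]
a limit along isomorphisms. An arbitrary $B$ acting on $E$ contains the generated algebra $\mathrm{im}(\Sym T\to B)$. Hence there are canonical identifications $\Phi(E)=\Phi_B(E)$ for all $B$, compatible with morphisms of spectral algebras. Computing with one generated $B$ that acts on several given Higgs bundles, we see that $\Phi$ is a $K$-linear functor.

\subsection{Proof of the main theorem}
Theorem~\ref{t:intro} follows from the next result, by taking for $\mathrm S_{\mathbb X,\Exp}$ the quasi-inverse of $\Phi$.

\begin{Theorem}\label{t:main}
Let $X$ be a smooth proper rigid space over $K$, with a lift $\mathbb X$ and an exponential $\Exp$.
\begin{enumerate}
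\item The functor
\[
\Phi\colon\{\text{Higgs bundles on }X\}\to\{\text{pro-\'etale vector bundles on }X\}
\]
is a tensor equivalence that preserves and reflects short exact sequences.
\item Let $K'$ be a complete algebraically closed extension of $K$, with an exponential $\Exp'$ extending $\Exp$. Let $X'$ be smooth and proper over $K'$, with a lift $\mathbb X'$ and associated functor $\Phi'$. Let $g\colon X'\to X$ be a morphism over $K$. Then any lift $\tilde g\colon\mathbb X'\to\mathbb X$ of $g$ over $\BdR/\xi^2$ induces an isomorphism of tensor functors $g^*\circ\Phi\cong\Phi'\circ g^*$. These isomorphisms are compatible with composition.
\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Full faithfulness and exactness.} Full faithfulness is Proposition~\ref{p:ff}. If $E^\bullet$ is a three-term complex of Higgs bundles, then $\Phi(E^\bullet)$ is pro-\'etale locally isomorphic to $\nu^*E^\bullet$. Short exact sequences of finite locally free modules split locally on either site, and short exactness of $E^\bullet$ can be tested on the fibres at $K$-points. So $E^\bullet$ is short exact if and only if $\Phi(E^\bullet)$ is.

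\medskip
\emph{Essential surjectivity.} Let $V$ be a pro-\'etale vector bundle, which we may assume to have constant rank $r$. By Proposition~\ref{p:locsurj}, there is an \'etale cover $(U_i)$ of $X$ such that $V|_{U_i}$ is a twist of a Higgs bundle $(E_i,\theta_i)$ on $U_i$. We look for one spectral algebra on $X$ that acts on all the $E_i$.

\'Etale-locally on $U_i\times_XU_j$, choose a generated spectral algebra $C$ acting on both $E_i$ and $E_j$, and a reduction $Q$ of $L_C$. By Lemma~\ref{l:indep}, both $(E_i)_Q$ and $(E_j)_Q$ are \'etale-locally isomorphic to $V$. By Proposition~\ref{p:ff}, the Higgs bundles $E_i$ and $E_j$ are therefore \'etale-locally isomorphic.

Regard $\theta_i$ as an endomorphism of the locally free $\Sym\wtOm$-module $E_i\otimes\Sym\wtOm$. By the previous paragraph, the characteristic polynomials of the $\theta_i$ glue to a polynomial
\[
\chi(Y)=Y^r+a_1Y^{r-1}+\dots+a_r,\qquad a_j\in H^0(X,\Sym^j\wtOm).
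\]
(This is the idea behind the Hitchin map for pro-\'etale bundles in \cite{HeuM}.) Let $\iota\in H^0(X,T\otimes\wtOm)$ be the identity tensor. Then $\chi(\iota)$ is a section of $\Sym T\otimes\Sym^r\wtOm$. Its coefficients in local bases of $\Sym^r\wtOm$ generate a locally finitely generated ideal $I\subseteq\Sym T$. For every local section $v$ of $T$, contracting with $v^{\otimes r}$ shows that
\[
v^r+a_1(v)v^{r-1}+\dots+a_r(v)\in I.
\]
Letting $v$ run through a basis of $T$, we see that $B:=\Sym T/I$ is coherent. By Cayley--Hamilton we have $\chi(\theta_i)=0$, which says that $I$ kills $E_i$. So $B$ acts on every $E_i$.

Put $P:=L_B^c$. By Lemma~\ref{l:indep}, after refining the cover there are isomorphisms $V|_{U_i}\cong(E_i)_P$. Apply Proposition~\ref{p:ff} on the double and triple fibre products of the $U_i$. It shows that the gluing datum of $V$ comes from a unique descent datum on the Higgs bundles $E_i$. These descend to a Higgs bundle $E$ on $X$, on which $B$ acts, and $\Phi(E)=E_P\cong V$.

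\medskip
\emph{Tensor products.} Let $B_i$ act on $E_i$ for $i=1,2$. Then $B:=B_1\otimes_{\O_X}B_2$, with $\tau:=\tau_1\otimes1+1\otimes\tau_2$, acts on the Higgs bundle $E_1\otimes E_2$. There is a well-defined map
\[
\boxplus\colon L_{B_1}\times L_{B_2}\to L_B,\qquad(s+b_1)\boxplus(s+b_2):=s+(b_1\otimes1+1\otimes b_2).
\]
If $b_1$ and $b_2$ are nearly constant, then so is $b_1\otimes1+1\otimes b_2$, and its exponential is $\Exp(b_1)\otimes\Exp(b_2)$. By Theorem~\ref{t:reduction}(2), the map $\boxplus$ sends $L_{B_1}^c\times L_{B_2}^c$ into $L_B^c$. We obtain an isomorphism
\[
\Phi(E_1)\otimes\Phi(E_2)\isomarrow\Phi(E_1\otimes E_2),\qquad[\varphi_1,e_1]\otimes[\varphi_2,e_2]\mapsto[\varphi_1\boxplus\varphi_2,e_1\otimes e_2].
\]
It commutes with the maps \eqref{eq:change}, so it is independent of the $B_i$ and natural in the $E_i$. For the unit object $(\O_X,0)$, take $B=\O_X$ and $\tau=0$. Then $L_B=\B$ and $L_B^c=\B^c$, so $[0,1]$ is a basis of $\Phi(\O_X,0)$. The operation $\boxplus$ is associative and commutative, with neutral element $0$. Hence $\Phi$ is symmetric monoidal. This proves (1).

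\medskip
\emph{Naturality.} We mark objects on $X'$ by a prime. Let $B$ act on $E$. Then $B':=g^*B$, with $\tau':=g^*\tau\circ dg$, acts on the Higgs bundle $g^*E$. The map $g^{-1}\B\to\B'$ sends $g^{-1}\B^s$ into $\B'^s$: by Lemma~\ref{l:approx} it suffices to check this on $B^s=f_*(p^2\m\,\O_Z^+)$, where it is clear. So it preserves nearly constant sections. By \eqref{eq:exp} and $\Exp'|_K=\Exp$, it is compatible with their exponentials.

Write $g^\sharp$ for pullback on $\bBdR/\xi^2$ and $\tilde g^\sharp$ for pullback on $\O_{\mathbb X}$. For local sections $s$ of $L$ and $s'$ of $L'$, the maps $g^\sharp\circ s$ and $s'\circ\tilde g^\sharp$ lift the same map from $\O_X$ to $\hO_{X'}$. Their difference is thus a section of $\nu'^*g^*T$. Define
\[
u_{\tilde g}\colon g^{-1}L_B\to L'_{B'},\qquad s+b\mapsto s'+(g^*\tau)(g^\sharp\circ s-s'\circ\tilde g^\sharp)+g^*b.
\]
This is independent of $s'$ by the definition of $\tau'$. It respects the relation defining $L_B$, and it is equivariant for $g^{-1}\B\to\B'$. By Theorem~\ref{t:reduction}(2) on $X'$, it sends $g^{-1}L_B^c$ into $(L'_{B'})^c$. We obtain an isomorphism
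\[
g^*\Phi(E)\isomarrow\Phi'(g^*E),\qquad g^*[\varphi,e]\mapsto[u_{\tilde g}(\varphi),g^*e].
\]
The map $u_{\tilde g}$ commutes with morphisms of spectral algebras and with $\boxplus$. So this isomorphism is independent of $B$, natural in $E$, and compatible with the tensor structure.

Finally, let $\tilde h\colon\mathbb X''\to\mathbb X'$ be a second such morphism, lifting $h$, and let $s''$ be a local section of $L''$. The identity
\[
h^\sharp g^\sharp s-s''\tilde h^\sharp\tilde g^\sharp=h^\sharp\circ(g^\sharp s-s'\tilde g^\sharp)+(h^\sharp s'-s''\tilde h^\sharp)\circ\tilde g^\sharp
\]
shows that $u_{\tilde g\circ\tilde h}=u_{\tilde h}\circ h^{-1}u_{\tilde g}$. This is the compatibility with composition.
\end{proof}

\begin{thebibliography}{AGT26}

\bibitem[AGT16]{AGT} A.~Abbes, M.~Gros and T.~Tsuji, \emph{The $p$-adic Simpson correspondence}, Ann. of Math. Stud. 193, Princeton Univ. Press, 2016.

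\bibitem[AGT26]{AGT26} A.~Abbes, M.~Gros and T.~Tsuji, \emph{Twisting Higgs modules and functorial aspects of the $p$-adic Simpson correspondence}, arXiv:2605.02664.

\bibitem[Bha25]{Bha25} B.~Bhatt, \emph{Aspects of $p$-adic Hodge theory}, lecture notes, 2025.

\bibitem[Bha26]{Bha26} B.~Bhatt, \emph{Non-abelian $p$-adic Hodge theory and stacks}, arXiv:2611.13877.

\bibitem[Fal05]{Fal} G.~Faltings, \emph{A $p$-adic Simpson correspondence}, Adv. Math. 198 (2005), 847--862.

\bibitem[FvdP04]{FvdP} J.~Fresnel and M.~van der Put, \emph{Rigid analytic geometry and its applications}, Progr. Math. 218, Birkh\"auser, 2004.

\bibitem[Guo23]{Guo} H.~Guo, \emph{Hodge--Tate decomposition for non-smooth spaces}, J. Eur. Math. Soc. 25 (2023).

\bibitem[Heu22a]{Heu22} B.~Heuer, \emph{Line bundles on rigid spaces in the $v$-topology}, Forum Math. Sigma 10 (2022); arXiv:2012.07918.

\bibitem[Heu22b]{HeuM} B.~Heuer, \emph{Moduli spaces in $p$-adic non-abelian Hodge theory}, arXiv:2207.13819.

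\bibitem[Heu25]{Heu25} B.~Heuer, \emph{A $p$-adic Simpson correspondence for smooth proper rigid varieties}, Invent. Math. 240 (2025); arXiv:2307.01303.

\bibitem[Hub96]{Hub} R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Aspects of Math. E30, Vieweg, 1996.

\bibitem[KL16]{KL} K.~S.~Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory, II: Imperfect period rings}, arXiv:1602.06899.

\bibitem[RC22]{RC} J.~E.~Rodr\'iguez Camargo, \emph{Geometric Sen theory over rigid analytic spaces}, arXiv:2205.02016.

\bibitem[Sch13a]{Sch} P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013), e1; corrigendum, ibid. 4 (2016), e6.

\bibitem[Sch13b]{Survey} P.~Scholze, \emph{Perfectoid spaces: a survey}, Current Developments in Mathematics 2012, Int. Press, 2013, 193--227.

\bibitem[SW20]{SW} P.~Scholze and J.~Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Stud. 207, Princeton Univ. Press, 2020.

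\bibitem[Sen80]{Sen} S.~Sen, \emph{Continuous cohomology and $p$-adic Galois representations}, Invent. Math. 62 (1980), 89--116.

\end{thebibliography}
\end{document}
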